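# Deep Level Promotion in Sputtering: Exact Velocity Laws for the Ionized Fraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ionized fraction $\mathcal R_+$ of atoms sputtered from a metal is calculated for a wide-band Anderson–Newns Hamiltonian with promoted substrate orbitals. The slowness approximation is avoided and the full atomic self-energy is kept. For one promotion we obtain the exact term linear in the emission velocity $v$, with a remainder $O(v^{3/2})$ uniform in the promotion time. The linear law of Sindona and Falcone exceeds the largest value of this term by a factor $8e/5$, and the term is absent if the promotion occurs at ejection. For any stationary ergodic cascade and almost every fixed atomic level, $\mathcal R_+$ tends to a non-random constant as $v\to0$. For a Poisson cascade of any density, spread over many channels, we obtain a closed formula at all velocities and temperatures. When the atomic level falls linearly with distance, this formula gives a power law in $v$, up to an explicit slowly varying factor. Its exponent is fixed by the Hamiltonian, without an effective temperature.

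*pacs*: 79.20.-m, 71.23.An

*keywords*: ion emission; electron promotion; resonant charge transfer; collision cascades; sputtering.

## 1. Introduction

The charge of an atom sputtered from a metal is decided by resonant tunnelling as the atom leaves, and its dependence on velocity is a basic input of secondary ion mass spectrometry. On a cold substrate, the one-level Anderson–Newns model [1,2] predicts an ionized fraction exponentially small in $1/v$. This law fails for slow atoms [3], for which much weaker dependences are found [4,5]. The usual remedy is to assign an effective electron temperature to the bombarded region [5,6]. The thermal form is then an assumption, and simulations of promotion in cascades give a non-thermal nascent spectrum [7].

Sindona and Falcone [8] sought a Hamiltonian explanation. They added a molecular orbital of half-width $\Delta_m$, at distance $X$ from the emission site, which crosses the Fermi level at a rate $b$. For an atomic level $\varepsilon_a$ below the Fermi level, whose width decays over a length $1/\gamma$, they found

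$$
\mathcal R_+^{\rm SF}=\frac{8\pi}{5}\,\frac{\gamma v\Delta_m}{b}\left(\frac{\sin k_fX}{k_fX}\right)^2\frac{\pi T/\varepsilon_1}{\sin(\pi T/\varepsilon_1)}\,e^{-|\varepsilon_a|/\varepsilon_1},\qquad \varepsilon_1=\frac{b}{2\Delta_m}. \tag{1}
$$

Their derivation uses the slowness approximation, drops the direct tunnelling amplitude and part of the self-energy, and replaces a time-dependent factor by its maximum. They left open the role of the omitted terms and the general origin of the observed power laws. Later work computed ion fractions for specific systems [9,10]. In mesoscopic physics, the swept level [11] and the decoupling level [12] have each been solved exactly in isolation.

Here we treat the coupled problem, with any number of promoted orbitals (Sec. 2). We reduce it exactly to one scalar equation, which obeys a sum rule and a stability estimate (Sec. 3). These give the correct form of Eq. (1) and the low-velocity limit for an arbitrary stationary cascade (Sec. 4). For a Poisson cascade they give one formula containing the thermal, tunnelling and promotion mechanisms, from which the power law follows (Sec. 5). The results are compared with earlier theories in Sec. 6.

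## 2. Formulation of the Problem and Cascade Hamiltonian

We set $\hbar=k_B=1$ and measure energies from the Fermi level. As in the explicit calculation of Ref. [8], electrons are spinless and the band is infinitely wide. It has finitely many channels, which are combinations of directions on the Fermi surface. Let $c_\varepsilon$ be the column of band operators at energy $\varepsilon$, let $\psi=\int c_\varepsilon\,d\varepsilon/\sqrt{2\pi}$, and let $c_m$ be the column of promoted orbitals. The Hamiltonian is

$$
\begin{aligned}
\mathcal H(t)={}&\int\varepsilon\,c_\varepsilon^\dagger c_\varepsilon\,d\varepsilon+\varepsilon_a(t)c_a^\dagger c_a+g(t)\left(c_a^\dagger u^\dagger\psi+{\rm h.c.}\right)\\
&+c_m^\dagger h(t)c_m+\left(c_m^\dagger w(t)^\dagger\psi'+{\rm h.c.}\right)+\psi'^\dagger V(t)\psi',\qquad \psi'=\psi+\tfrac12 g(t)\,r\,c_a .
\end{aligned}\tag{2}
$$

The unit vector $u$ is the channel of the atom. The matrices $h$, $w$ and $V$ describe the promoted levels, their hopping and the scattering potential. The vector $r$ represents the real part of the band propagator between the atom and the collision sites. Ref. [8] corresponds to $r=0$.

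Along the outgoing trajectory we take

$$
g(t)^2=2\Delta_ae^{-\kappa t}\equiv\kappa\,x(t),\qquad \kappa=\gamma v,\qquad \varepsilon_a(t)=\varepsilon_a-Fvt,\quad F\ge0 . \tag{3}
$$

The atomic coupling is switched on at a time $t_i\le0$, when the atom has vacancy $\bar n_a$ and is uncorrelated with the metal. The choice $t_i=0$ describes ejection, and $t_i\to-\infty$ is the convention of Ref. [8].

We write $f(t)=\int\hat f(\varepsilon)e^{-i\varepsilon t}d\varepsilon/\sqrt{2\pi}$ and $\hat E=i\,d/dt$. Norms and scalar products are those of $L^2(dt)$. The free incoming field $\psi_{\rm in}(t)$ is thermal, so $\langle\psi_{\rm in}(t)\psi_{\rm in}^\dagger(t')\rangle$ is the kernel of $\bar n(\hat E)$, where $\bar n(\varepsilon)=(1+e^{-\varepsilon/T})^{-1}$.

Without the atom, the substrate maps incoming to outgoing waves by a causal operator $S$. We make two assumptions. First, $S$ is unitary, so the promoted orbitals neither retain amplitude forever nor remember their initial state. Second, $S-1$ acts in a channel subspace on which the projection of $u$ has squared length $\sigma^2<1$.

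The model behind Eq. (1) has $V=0$ and one level $h=-b(t-t_1)$, $b>0$, with $w=\sqrt{2\Delta_m}\,u_m$ and $|u_m|=1$. The case of a rising level follows by exchanging electrons and holes. We define

$$
p=u-ir,\qquad q=u+ir,\qquad \zeta=p^\dagger u_m,\qquad \zeta'=u_m^\dagger q,\qquad \sigma=u^\dagger u_m, \tag{4}
$$

with $\sigma$ real, so that $\zeta+\zeta'^*=2\sigma$. For $r=0$ one has $\zeta=\zeta'=\sigma=\sin(k_fX)/k_fX$. The full free-electron propagator gives instead $\zeta=\zeta'=e^{ik_fX}/ik_fX$.

## 3. Exact Operator Solution

We eliminate the band as in input–output theory [13]. Put $J=wc_m+V\psi'$. Integration of the equation of motion for $c_\varepsilon$ gives

$$
\psi=\psi_{\rm in}-\tfrac i2\,(g\,u\,c_a+J). \tag{5}
$$

The factor $\frac12$ is the weight of a delta function at the end of its integration range. Hence $\psi'=\chi-\frac i2J$, with $\chi=\psi_{\rm in}-\frac i2g\,q\,c_a$. The substrate therefore evolves as it would without the atom, but with incoming wave $\chi$. Its outgoing wave is $\chi-iJ$, so $-iJ=(S-1)\chi$. Substitution in $i\dot c_a=\varepsilon_a(t)c_a+gu^\dagger\psi+\frac12gr^\dagger J$ yields

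$$
\dot c_a=-i\varepsilon_a(t)c_a-gKg\,c_a-igM\psi_{\rm in},\qquad
K=\tfrac12+\tfrac14p^\dagger(S-1)q,\quad M=u^\dagger+\tfrac12p^\dagger(S-1). \tag{6}
$$

Here $-igKg$ is the full atomic self-energy, including its memory. Since $M=\frac12(q^\dagger+p^\dagger S)$, unitarity gives

$$
K+K^\dagger=MM^\dagger\ge1-\sigma^2 . \tag{7}
$$

The inequality holds because $M^\dagger f$ contains the unscattered component of $uf$.

We now propagate the final atomic state backwards, as is done numerically in Ref. [10]. Let

$$
\dot a=-i\varepsilon_a(t)a+gK^\dagger y,\qquad y=ga,\qquad a(t)\,e^{i\int_0^t\varepsilon_a}\to1\quad(t\to\infty), \tag{8}
$$

with $g$ given by Eq. (3) at all times. The value of $K^\dagger y$ at any time involves only later times, so Eq. (8) closes on every right half-line.

To solve it, remove the phase $e^{-i\int\varepsilon_a}$, change variable to $s=-\ln x(t)$ and rescale functions to preserve their norms. Then

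$$
y=\sqrt x-QK^\dagger y,\qquad (Qf)(s)=\sqrt{x(s)}\int_s^\infty\sqrt{x(s')}\,f(s')\,ds' . \tag{9}
$$

Schwarz's inequality gives $|Qf(s)|^2\le x(s)^2\int_s^\infty|f|^2$. On the half-line $x<x_0$, the operator $Q$ is thus Hilbert–Schmidt, and iteration gives

$$
\|(QK^\dagger)^n\|\le(\|K\|x_0)^n/\sqrt{n!}\,. \tag{10}
$$

The solution therefore exists and is unique.

Let $y_i=\Theta(t-t_i)y$ and $\varphi=M^\dagger y_i$. When $d(a^*c_a)/dt$ is integrated from $t_i$ to infinity, the terms in $K$ cancel. Up to a phase, $c_a(\infty)=a^*(t_i)c_a(t_i)-i\langle\varphi,\psi_{\rm in}\rangle$. Integrating $d|a|^2/dt$ as well, we obtain the ionized fraction $\langle c_ac_a^\dagger\rangle$ and a sum rule:

$$
\mathcal R_+=|a(t_i)|^2\bar n_a+\langle\varphi,\bar n(\hat E)\varphi\rangle,\qquad |a(t_i)|^2+\|\varphi\|^2=1 . \tag{11}
$$

The sum rule holds for any lower limit. With Eq. (7) it gives $|a|\le1$ and $\|y\|^2\le(1-\sigma^2)^{-1}$. It also shows that $|a(t_i)|$ converges as $t_i\to-\infty$, and the limit is zero because $ga$ is square integrable. In that limit

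$$
\mathcal R_+=\langle y,Hy\rangle,\qquad H=M\,\bar n(\hat E)\,M^\dagger . \tag{12}
$$

If $K^\dagger$ is replaced by a number $k$ with $Z=2\,{\rm Re}\,k>0$, the solution of Eq. (8) is

$$
a_k=\exp\Big[-kx(t)-i\int_0^t\varepsilon_a\Big],\qquad y_k=ga_k,\qquad\|y_k\|^2=1/Z . \tag{13}
$$

The difference $a-a_k$ vanishes at $+\infty$ and obeys the differential equation (8) with the extra source $g(K^\dagger-k)y_k$. Integrating the derivative of its squared modulus and using Eq. (7), we find

$$
|a(t)-a_k(t)|^2+(1-\sigma^2)\|y-y_k\|^2\le2\|y-y_k\|\,\|(K^\dagger-k)y_k\|,
$$

with norms taken over $(t,\infty)$. This gives the stability estimate

$$
\max\Big\{\sup_t|a-a_k|,\ \|y-y_k\|\Big\}\le\frac{2}{1-\sigma^2}\,\|(K^\dagger-k)y_k\| . \tag{14}
$$

Finally we need $S$ for a swept level. Its equation of motion is $[\hat E+b(t-t_1)+i\Delta_m]c_m=w^\dagger\chi$. The unitary operator $U=\exp(-i\hat E^2/2b)$ satisfies $UtU^\dagger=t+\hat E/b$. In the channel $u_m$ we therefore have $S^\dagger=1+2D$, where

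$$
D=\frac{i\Delta_m}{\hat E+b(t-t_1)-i\Delta_m}=U\,d(t-t_1)\,U^\dagger,\qquad
d(t)=\frac{i\tau}{t-i\tau}=-\tau\int_0^\infty e^{-\omega(\tau+it)}d\omega, \tag{15}
$$

and $\tau=\Delta_m/b=1/2\varepsilon_1$. This is an operator form of the scattering matrix of Keeling, Shytov and Levitov [11]. It holds at any sweep rate, and $U$ commutes with $\bar n(\hat E)$.

## 4. Controlled Approximations on the Slow Dynamics

In this section $F=0$, and $v\to0$ with the other parameters fixed.

We begin with the single promotion of Ref. [8], taking $\varepsilon_a\ne0$. For this calculation all functions are multiplied by $e^{i\varepsilon_at}$. In Eq. (15), $t_1$ is then replaced by $t_c=t_1-\varepsilon_a/b$, the time at which the two levels cross. We have

$$
K^\dagger=\tfrac12+\tfrac12(\zeta\zeta')^*D,\qquad M^\dagger=u+\zeta^*u_mD .
$$

Three estimates are needed, all uniform in $t_c$.

1. *The solution varies slowly.* The operator $xDx^{-1}$ is $D$ with $\Delta_m$ replaced by $\Delta_m-\kappa$ in the denominator. Hence $\tilde K=xK^\dagger x^{-1}$ differs from $K^\dagger$ by $O(\kappa)$ in norm. The function $xa$ obeys $d(xa)/dt=-\kappa xa+g\tilde K(xy)$. For small $\kappa$, integration over $(t,\infty)$ gives
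$$
|x(t)a(t)|^2+\tfrac12(1-\sigma^2)\|xy\|^2\le2\int_t^\infty x|y|^2\le2\|xy\|\,\|y\| .
$$
Since $\dot y=-\frac\kappa2y+\kappa\tilde K(xy)$, it follows that
$$
\sup_t x|a|=O(1),\qquad\|xy\|=O(1),\qquad\|\dot y\|=O(\kappa). \tag{16}
$$
As $x(t_i)\ge2\Delta_a/\kappa$, both $|a(t_i)|$ and $\|y-y_i\|$ are $O(\kappa)$.

2. *The promotion samples a slow function at $t_c$.* Write $d_c(t)=d(t-t_c)$, so that $|d_c|\le\min(1,\tau/|t-t_c|)$. We use $|e^{i\omega^2/2b}-1|\le|\omega|/\sqrt b$ and Hardy's inequality $\|(f-f(t_c))/(t-t_c)\|\le2\|\dot f\|$. They give
$$
\|Df-f(t_c)\,Ud_c\|\le(b^{-1/2}+2\tau)\,\|\dot f\| . \tag{17}
$$

3. *The self-energy changes the sampled value only at higher order.* For $f=y_{1/2}=\sqrt{\kappa x}\,e^{-x/2}$, Eq. (17) gives $\|Dy_{1/2}\|=O(\kappa^{1/2})$. By Eq. (14), $\sup|a-a_{1/2}|$ and $\|y-y_{1/2}\|$ are $O(\kappa^{1/2})$. Since $|y|^2=\kappa x|a|^2$ and $x(|a|+|a_{1/2}|)$ is bounded,
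$$
|y(t_c)|^2=\kappa\,x_ce^{-x_c}+O(\kappa^{3/2}),\qquad x_c=x(t_c)=\frac{2\Delta_a}{\gamma v}e^{-\gamma vt_c}. \tag{18}
$$

Now put $\nu(\omega)=\bar n(\varepsilon_a+\omega)-\bar n(\varepsilon_a)$, and write $\nu$ for $\nu(\hat E)$. Equations (11), (16) and (17) give

$$
\mathcal R_+-\bar n(\varepsilon_a)=\langle\varphi,\nu\varphi\rangle+O(\kappa^2),\qquad
\varphi=uy+\zeta^*y(t_c)\,u_mUd_c+O(\kappa).
$$

Uniformly in $T$, we have $\nu(\omega)=O(|\omega|)$ and $\nu(\omega)+\nu(-\omega)=O(\omega^2)$. The first bound makes $\|\nu y\|$ and $\|\nu y_{1/2}\|$ of order $\kappa$. The cross terms in $\langle\varphi,\nu\varphi\rangle$ are therefore $O(\kappa^{3/2})$, and so is $\langle y,\nu y\rangle-\langle y_{1/2},\nu y_{1/2}\rangle$. The second bound gives $\langle y_{1/2},\nu y_{1/2}\rangle=O(\kappa^2)$, because $y_{1/2}$ is real and its spectrum is even.

The remaining term is $|\zeta y(t_c)|^2\langle d_c,\nu d_c\rangle$. By Eq. (15), $\langle d_c,\nu d_c\rangle=2\pi\tau^2\int_0^\infty e^{-2\omega\tau}\nu(\omega)\,d\omega$. We have thus shown that, uniformly in $t_1$, $t_i$ and $T$,

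$$
\boxed{\ \mathcal R_+=\bar n(\varepsilon_a)+\frac{\pi\gamma v\Delta_m}{b}\,|\zeta|^2\,x_ce^{-x_c}\int_0^\infty\frac{d\omega}{\varepsilon_1}\,e^{-\omega/\varepsilon_1}\big[\bar n(\varepsilon_a+\omega)-\bar n(\varepsilon_a)\big]+O(v^{3/2}).\ } \tag{19}
$$

For $\varepsilon_a<0$ and $T=0$ the integral equals $e^{-|\varepsilon_a|/\varepsilon_1}$. For $0<T<\varepsilon_1$ it acquires the thermal factor of Eq. (1), up to terms of order $e^{-|\varepsilon_a|/T}$.

The factor $x_ce^{-x_c}$ selects a time window of length $1/\kappa$. A slow atom can see many promotions within this window, so we turn to a whole cascade. Let the substrate terms depend on a random history $\xi$, and let $\xi_t$ be that history advanced by $t$. We assume only that $\xi\mapsto\xi_t$ is a measurable, probability-preserving, ergodic flow on a standard probability space. Averages over $\xi$ are denoted by $\mathbb E$.

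Let $\mathcal O$ be $K^\dagger$, $M^\dagger$ or $H$. We use a standard construction for stationary random operators. The map $f\mapsto(\mathcal O_{\xi_{-t}}f)(t)$ is bounded from $L^2(dt)$ into the square integrable functions of $(t,\xi)$, and it commutes with time translations. It is therefore a Fourier multiplier $\mathcal O(\varepsilon;\xi)$, with $\mathbb E|\mathcal O(\varepsilon;\xi)|^2\le\|\mathcal O\|^2$. Stationarity and Plancherel's theorem give

$$
\mathbb E\int dt\,\big|(\mathcal O_\xi f)(t)-\mathcal O(\varepsilon_a;\xi_t)f(t)\big|^2=\int d\varepsilon\,|\hat f(\varepsilon)|^2\;\mathbb E\big|\mathcal O(\varepsilon;\xi)-\mathcal O(\varepsilon_a;\xi)\big|^2 . \tag{20}
$$

Call $f$ *slow* if, after removal of $e^{-i\varepsilon_at}$ and the rescaling used in Eq. (9), it is a fixed element of $L^2(ds)$. Almost every $\varepsilon_a$ is a Lebesgue point of the three multipliers, and we fix such a value. The right side of Eq. (20) then tends to zero for slow $f$. This is immediate for bounded spectra of compact support, and follows in general by density. The mean ergodic theorem, applied to $\mathcal O(\varepsilon_a;\xi_t)$, now gives for slow $f_1,f_2$

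$$
\langle f_1,\mathcal Of_2\rangle\to\mathbb E\,\mathcal O(\varepsilon_a;\xi)\,\langle f_1,f_2\rangle\quad\text{in mean square.} \tag{21}
$$

Set $k=\mathbb EK^\dagger(\varepsilon_a;\xi)$, $Z=2\,{\rm Re}\,k\ge1-\sigma^2$ and $Z_h=\mathbb EH(\varepsilon_a;\xi)$. The function $y_k$ is slow, and on $x<x_0$ Eq. (9) gives

$$
y-y_k=-(1+QK^\dagger)^{-1}Q(K^\dagger-k)y_k .
$$

The inverse is bounded uniformly in $\kappa$ by Eq. (10). Expanding $Q$ in its singular vectors and applying Eq. (21) term by term, we get $\mathbb E\|Q(K^\dagger-k)y_k\|^2\to0$. Thus $y-y_k\to0$ in mean square on $x<x_0$. Since $M^\dagger$ involves only later times, the same holds for $\varphi-\varphi_k$, where $\varphi_k=M^\dagger y_k$.

The region $x>x_0$, where the atom is strongly coupled, is controlled by the sum rule. Equations (7) and (21) give $\mathbb E\|\varphi_k\|^2\to1$. By Eq. (20), the part of this weight in $x>x_0$ is asymptotically at most $\|M\|^2e^{-Zx_0}/Z$. By Eq. (11), the same bound holds for the mean of $|a(t_i)|^2$ plus the weight of $\varphi$ in that region.

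Letting $x_0\to\infty$ gives $\mathbb E|a(t_i)|^2\to0$ and $\mathbb E\|\varphi-\varphi_k\|^2\to0$. Hence $\mathcal R_+-\langle y_k,Hy_k\rangle\to0$ in probability. By Eq. (21), for almost every $\varepsilon_a$,

$$
\boxed{\ \mathcal R_+\to Z_h/Z\quad\text{in probability as }v\to0 .\ } \tag{22}
$$

The limit is the mean local density of holes divided by the mean local density of states. It does not depend on $\Delta_a$, on $\gamma$ or on the particular history of the cascade.

## 5. Closed Solution for a Poisson Cascade

Consider $N$ orthonormal channels $u_\alpha$, with overlaps $\zeta/\sqrt N$, $\zeta'/\sqrt N$ and $\sigma/\sqrt N$ in place of those in Eq. (4). In each channel, levels of the kind (15) cross the Fermi energy at Poisson times $t_j$ of rate $\lambda$. The channels are independent.

An electron in a channel meets its orbitals one after another, so their scattering operators multiply. This is the series coupling of Ref. [14], obtained from Eq. (2) with $h_{jl}=-b(t-t_j)\delta_{jl}-i\Delta_m\,{\rm sgn}(j-l)$. Thus

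$$
S_\alpha^\dagger=UB_\alpha(t)U^\dagger,\qquad B_\alpha(t)=\prod_j\big[1+2d(t-t_j)\big]=\exp\Big[2i\sum_j\arctan\frac{\tau}{t-t_j}\Big]. \tag{23}
$$

The sum is the limit over $|t_j|<L$. At fixed $t$ its symmetric tail has mean and variance $O(1/L)$. The products therefore converge strongly along a subsequence, almost surely, to a causal unitary operator. This operator is stationary and ergodic.

Campbell's formula for a Poisson process reads $\mathbb E\prod_jf(t_j)=\exp[\lambda\int(f-1)]$. From Eq. (15), the symmetric integral of $d$ is $-\pi\tau$, and $\int d(t+t')d^*(t')\,dt'=\pi\tau/(1+i\varepsilon_1t)$. With $\Lambda=4\pi\lambda\tau$ we find

$$
\mathbb EB_\alpha=e^{-\Lambda/2},\qquad
\mathbb E\,B_\alpha(t)B_\alpha^*(0)=\exp\Big[\frac{\Lambda}{1+i\varepsilon_1t}-\Lambda\Big]=\mathbb E\,e^{-iWt}. \tag{24}
$$

Here $W$ is a sum of independent exponential energies of mean $\varepsilon_1$, whose number is Poisson distributed with mean $\Lambda$. Since $U$ commutes with $\hat E$, it follows that $\mathbb ES_\alpha=e^{-\Lambda/2}$ and $\mathbb E\,S_\alpha\bar n(\hat E)S_\alpha^\dagger=\mathbb E\,\bar n(\hat E+W)$.

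The operators of Sec. 3 become

$$
\begin{aligned}
K&=\frac12+\frac{\zeta\zeta'}{4N}\sum_\alpha(S_\alpha-1),\\
H&=\bar n+\frac1N\sum_\alpha\Big\{\Big[\frac{\sigma\zeta}2(S_\alpha-1)\bar n+{\rm h.c.}\Big]+\frac{|\zeta|^2}{4}(S_\alpha-1)\bar n(S_\alpha-1)^\dagger\Big\}.
\end{aligned}\tag{25}
$$

Averaging, and using $\zeta+\zeta'^*=2\sigma$, gives $\mathbb EK^\dagger=k$ and $\mathbb EH=Z\,\bar n_{\rm eff}(\hat E)$, where

$$
\begin{gathered}
k=\tfrac12-\tfrac14(\zeta\zeta')^*(1-e^{-\Lambda/2}),\qquad Z=2\,{\rm Re}\,k,\qquad A=|\zeta|^2/4Z,\\
\bar n_{\rm eff}(\varepsilon)=(1-A)\,\bar n(\varepsilon)+A\,\mathbb E\,\bar n(\varepsilon+W).
\end{gathered}\tag{26}
$$

For $\omega\ge0$, the event $W>\omega$ means that a Poisson variable of mean $\Lambda$ exceeds an independent one of mean $\omega/\varepsilon_1$. The $\Lambda$-derivative of its probability is the probability that the two are equal. Therefore

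$$
P(\omega)\equiv{\rm Prob}(W>\omega)=e^{-\omega/\varepsilon_1}\mathcal L(\omega),\qquad
\mathcal L(\omega)=\int_0^\Lambda e^{-l}\,I_0\big(2\sqrt{l\omega/\varepsilon_1}\big)\,dl, \tag{27}
$$

with $I_0$ the modified Bessel function. For every $N$, including $N=1$, the limit (22) equals $\bar n_{\rm eff}(\varepsilon_a)$. At $T=0$ and $\varepsilon_a<0$ it reads

$$
\mathcal R_+\to\frac{|\zeta|^2\,\mathcal L(|\varepsilon_a|)\,e^{-|\varepsilon_a|/\varepsilon_1}}{4-2(1-e^{-\Lambda/2})\,{\rm Re}\,\zeta\zeta'} . \tag{28}
$$

We now allow any $v$ and $F$, with $t_i\to-\infty$. By Eq. (25), $K$ and $H$ are arithmetic means of $N$ independent bounded operators. Hence $\mathbb E\|(K^\dagger-k)y_k\|^2$ and the variance of $\langle y_k,Hy_k\rangle$ are $O(1/N)$. Equations (12) and (14) give

$$
\mathbb E\,|\mathcal R_+-\overline{\mathcal R}_+|^2\le\frac CN,\qquad
\overline{\mathcal R}_+=Z\,\langle y_k,\bar n_{\rm eff}(\hat E)\,y_k\rangle . \tag{29}
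$$

The constant $C$ depends only on $\sigma$, $\zeta$ and $\zeta'$, so the bound is uniform in $v$, $T$, $F$ and $\lambda$. If $\zeta'=0$, the atom lies downstream of the collisions and $K=\frac12$. In that case $\mathbb E\mathcal R_+=\overline{\mathcal R}_+$ exactly for every $N$.

To evaluate Eq. (29), let $E$ be a random energy with density $Z|\hat y_k|^2$, and define

$$
\vartheta=\arg k,\qquad\varepsilon_2=\frac F\gamma,\qquad\varepsilon_*=\varepsilon_a-\varepsilon_2\ln\frac{2Z\Delta_a}{\gamma v}.
$$

Then $\varepsilon_a(t)=\varepsilon_*+\varepsilon_2\ln(Zx)$. For real $z$, Eq. (13) gives

$$
|y_k(t+iz/2)|^2=\kappa x\,\exp\big[-2|k|x\cos(\vartheta-\kappa z/2)+z\varepsilon_a(t)\big].
$$

This is integrable when $|\vartheta-\kappa z/2|<\pi/2$ and $\varepsilon_2z>-1$. By the Paley–Wiener theorem for a strip, its integral is $\int e^{z\varepsilon}|\hat y_k|^2d\varepsilon$. Taking $Zx$ as the integration variable,

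$$
\mathbb E\,e^{z(E-\varepsilon_*)}=G(z)\equiv\Gamma(1+\varepsilon_2z)\left[\frac{\cos\vartheta}{\cos(\vartheta-\gamma vz/2)}\right]^{1+\varepsilon_2z}. \tag{30}
$$

Both sides continue analytically to the corresponding vertical strip.

The two-sided Laplace transform of $\bar n$ is $\pi T/\sin(\pi Tz)$, for $0<{\rm Re}\,z<1/T$. Inserting its inverse in Eq. (29) and using Eqs. (24), (26) and (30), we arrive at

$$
\boxed{\ \overline{\mathcal R}_+=\int_{c-i\infty}^{c+i\infty}\frac{dz}{2\pi i}\;\frac{\pi T\,e^{\varepsilon_*z}}{\sin\pi Tz}\;G(z)\left[1-A+A\exp\frac{\Lambda\varepsilon_1z}{1-\varepsilon_1z}\right],\ } \tag{31}
$$

where $0<c<\min\{1/T,\ 1/\varepsilon_1,\ (\pi+2\vartheta)/\gamma v\}$. The integral converges absolutely for $T>0$, and $T=0$ is obtained as a limit.

It remains to extract the velocity law for $F>0$, $\Lambda>0$ and $T<\varepsilon_1$. As $v\to0$ we have $\varepsilon_*\to-\infty$. Let $Y$ be $E-\varepsilon_*$ plus an independent thermal energy with density $d\bar n/d\varepsilon$. Equation (29) then reads

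$$
\overline{\mathcal R}_+=(1-A)\,{\rm Prob}(Y>|\varepsilon_*|)+A\,\mathbb E\,P(|\varepsilon_*|-Y), \tag{32}
$$

with $P=1$ at negative arguments. For $-\min(1/\varepsilon_2,1/T)<z<1/T$, Eq. (30) gives

$$
\mathbb E\,e^{zY}\to\Gamma(1+\varepsilon_2z)\,\frac{\pi Tz}{\sin\pi Tz}.
$$

This range includes values $z>1/\varepsilon_1$. Hence $Y$ converges in distribution and $e^{Y/\varepsilon_1}$ is uniformly integrable. The first term of Eq. (32) is $O(e^{-z|\varepsilon_*|})$, which is negligible against $P(|\varepsilon_*|)$.

For the second term we use the argument of Breiman's lemma [15]. The large-argument form of $I_0$ gives

$$
\mathcal L(\omega)\sim\frac{\Lambda^{1/4}e^{-\Lambda}}{2\sqrt\pi}\Big(\frac{\varepsilon_1}{\omega}\Big)^{3/4}e^{2\sqrt{\Lambda\omega/\varepsilon_1}}\qquad(\omega\to\infty). \tag{33}
$$

Thus $P(\omega-Y)/P(\omega)\to e^{Y/\varepsilon_1}$, uniformly for bounded $Y$. Because $P$ decreases and $\mathcal L$ increases, this ratio is at most $1+e^{Y/\varepsilon_1}/\mathcal L(0)$. We may therefore take the limit under the average, and obtain, as $v\to0$,

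$$
\boxed{\ \overline{\mathcal R}_+\sim\frac{|\zeta|^2}{4Z}\,\Gamma(1+\delta)\,\frac{\pi T/\varepsilon_1}{\sin(\pi T/\varepsilon_1)}\,e^{\varepsilon_a/\varepsilon_1}\,\mathcal L(|\varepsilon_*|)\left(\frac{\gamma v}{2Z\Delta_a}\right)^{\delta},\qquad\delta=\frac{2\Delta_mF}{\gamma b}.\ } \tag{34}
$$

Since $|\varepsilon_*|$ grows as $\ln(1/v)$, the factor $\mathcal L$ varies slowly. In particular, $\overline{\mathcal R}_+(\mu v)/\overline{\mathcal R}_+(v)\to\mu^\delta$ for every $\mu>0$.

Rising levels can be added as an independent Poisson family in series, with parameter $\Lambda'$. The calculation of Eq. (24), with the sign of $b$ reversed, then subtracts an independent variable of the same kind from $W$. The exponential in the bracket of Eq. (31) is multiplied by $\exp[-\Lambda'\varepsilon_1z/(1+\varepsilon_1z)]$, and $\Lambda$ becomes $\Lambda+\Lambda'$ in $k$. Absorbing the new variable in $Y$ multiplies Eq. (34) by $e^{-\Lambda'/2}$ and leaves $\delta$ unchanged.

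## 6. Comparison of Ionization Laws and Conclusions

With $r=0$, Eq. (19) refers to the same model as Eq. (1). It confirms the energy scale $\varepsilon_1$ and the thermal factor found in Ref. [8], and it shows that the omitted self-energy does not affect the linear term. It corrects Eq. (1) in two respects.

First, the coefficient $8\pi/5$ becomes $\pi x_ce^{-x_c}$, which never exceeds $\pi/e$. The ratio $8e/5\simeq4.35$ consists of a factor $2e/5$ from rounding and a factor 4. The latter arises if the delta function leading to Eq. (5) is given full weight.

Second, the maximum is reached only when the promotion occurs at the freezing time $\ln(2\Delta_a/\gamma v)/\gamma v$. For a promotion during the ejecting collision, $x_c\simeq2\Delta_a/\gamma v$ and there is no linear term. Within this model, a linear law therefore requires a promotion that occurs later in the cascade. With the full free-electron propagator one also has $|\zeta|^2=(k_fX)^{-2}$, so the zeros of Eq. (1) disappear.

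Equation (22) extends to arbitrary ergodic driving a fact familiar for periodic driving, namely that weak tunnelling samples time-averaged spectra [16]. Its proof needs no rate of decay of correlations, and it covers the initial stage of strong coupling. The explicit limit (28) provides a check between Secs. 4 and 5. To first order in $\lambda$ it equals $\pi\lambda\tau|\zeta|^2e^{-|\varepsilon_a|/\varepsilon_1}$, which is the linear term of Eq. (19) integrated with $\lambda\,dt_c$.

Equation (31) joins the mechanisms that Ref. [8] treated separately. Its singularities at $z=1/T$, $z=(\pi+2\vartheta)/\gamma v$ and $z=1/\varepsilon_1$ describe thermal ionization, non-adiabatic tunnelling and promotion. The cascade self-energy enters through $Z$ and $\vartheta$. For $\Lambda=F=0$ one has $G=1/\cos(\gamma vz/2)$, the transform of the hyperbolic secant of Brako and Newns [2]. At $T=0$ its first pole gives $(2/\pi)e^{-\pi|\varepsilon_a|/\gamma v}$, the result of Blandin, Nourtier and Hone [1]. The case $\Lambda=0$, $F>0$ is the problem solved by Kashcheyevs and Timoshenko [12], with electrons and holes exchanged. The closest precedent we know for Eq. (24) is the spectrum of a random binary train of Lorentzian pulses [17], which involves no decoupling level.

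Equation (34) gives a Hamiltonian derivation of a power law, the problem raised at the end of Ref. [8]. Its exponent has the form $F/\gamma T_{\rm eff}$ of effective-temperature theory [6], with $T_{\rm eff}$ replaced by the microscopic energy $b/2\Delta_m$. The exponent does not depend on the density of the cascade. The underlying distribution (26) is nevertheless not a Fermi function at any temperature, because by Eq. (33) its tail is not a pure exponential. As an illustration, the values $\gamma^{-1}=0.5$ Å and $\varepsilon_1=0.1$ eV quoted in Ref. [8], with the image force $F=0.4$ eV/Å at a distance of 3 Å, give $\delta=2$.

These results concern independent electrons in a wide band, and no fit to data has been attempted. Applying them to a real cascade requires it to be nearly stationary over a time $1/\gamma v$. Equation (34) also requires the level shift to be linear over the freezing distances involved. For $\zeta'\neq0$ it is proved with $N\to\infty$ taken before $v\to0$, whereas Eqs. (19), (22) and (28) need no limit in the number of channels.
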